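# A short proof of the strong-field density of states asymptotics for twisted bilayer graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Kim and Zhu obtained two-term asymptotics for the density of states of the chiral and anti-chiral Bistritzer–MacDonald Hamiltonians in a strong magnetic field $B$. We give a short proof based on a ladder identity, the comparison of nearby projections, and Taylor's formula. It uses no pseudodifferential calculus. It also removes the loss $B^\varepsilon$ from both remainders and needs only three, respectively two, derivatives of the test function. One constant in the printed anti-chiral formula is incorrect. We show this and prove the formula with the correct constant.

## 1. Results

### The model

Let $\Gamma\subset\mathbb R^2$ be a lattice with fundamental cell $E$, and write $\operatorname{Ave}g=|E|^{-1}\int_Eg$. Let $U,V$ be smooth $\Gamma$-periodic complex functions, let $U_-(x)=U(-x)$, and let $\alpha_0,\alpha_1,\theta\in\mathbb R$. Put
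$$
\partial=\tfrac12(\partial_{x_1}-i\partial_{x_2}),\qquad a=-2i\partial-iBx_1,\qquad\text{so that}\quad[a,a^*]=2B .
$$
The magnetic Bistritzer–MacDonald Hamiltonian on $L^2(\mathbb R^2;\mathbb C^4)$ is
$$
\mathscr H=\begin{pmatrix}R^*H_DR&T\\T^*&RH_DR^*\end{pmatrix},\qquad
H_D=\begin{pmatrix}0&a\\a^*&0\end{pmatrix},\qquad
T=\begin{pmatrix}\alpha_0V&\alpha_1\overline{U_-}\\\alpha_1U&\alpha_0V\end{pmatrix},
$$
where $R=\operatorname{diag}(e^{i\theta/4},e^{-i\theta/4})$. Its density of states is
$$
\rho(f)=\lim_{\ell\to\infty}(2\ell)^{-2}\operatorname{Tr}\big(1_{[-\ell,\ell]^2}\,f(\mathscr H)\,1_{[-\ell,\ell]^2}\big).
$$

For $T=0$ the spectrum consists of the Landau levels $\lambda_n=\operatorname{sgn}(n)\sqrt{2|n|B}$, $n\in\mathbb Z$. In general it therefore lies in the union of the intervals
$$
I_n=[\lambda_n-w,\lambda_n+w],\qquad w=\sup_x\|T(x)\| .
$$
We write $\rho_n(f)=\rho(f1_{I_n})$ and $\|f\|_{C^k}=\max_{j\le k}\sup_{\mathbb R}|f^{(j)}|$.

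Throughout, $n$ is fixed and $B$ is large. The threshold for $B$ and all implied constants may depend on $n$ and on the model, but not on $B$ or $f$.

**Theorem A (chiral model).** *Let $\alpha_0=0$ and*
$$
\mathfrak U=\frac{\alpha_1^2}{8}\Big[\alpha_1^2\big(|U_-|^2-|U|^2\big)^2+4\big|\bar\partial\,\overline{U_-}-\partial U\big|^2\Big].
$$
*For $f\in C_c^3(\mathbb R)$,*
$$
\rho_n(f)=\frac B\pi f(\lambda_n)+\frac{|n|}{2\pi}\operatorname{Ave}(\mathfrak U)\,f''(\lambda_n)+O\big(B^{-1/2}\|f\|_{C^3}\big).
$$
*For $n=0$ the remainder is zero.*

For the anti-chiral model put $c_0=s_0=\alpha_0|V|$ and, for $n\ne0$,
$$
c_n=\alpha_0\cos(\theta/2)|V|,\qquad s_n=\alpha_0\sin(\theta/2)|V| .
$$
As in [BKZ], define
$$
t_{n,0}(f)=\operatorname{Ave}\sum_\pm f(\lambda_n\pm c_n),\qquad
t_{n,1}(f)=\operatorname{Ave}\sum_\pm s_n^2\,f'(\lambda_n\pm c_n).
$$

**Theorem B (anti-chiral model).** *Let $\alpha_1=0$. For $f\in C_c^2(\mathbb R)$,*
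$$
\rho_n(f)=\frac B{2\pi}t_{n,0}(f)+\kappa_n\frac{\sqrt B}{2\pi}t_{n,1}(f)+O\big(\|f\|_{C^2}\big),
$$
*where $\kappa_0=0$ and $\kappa_n=\operatorname{sgn}(n)/(2\sqrt{2|n|})$ for $n\neq0$.*

If $f$ is continuous and supported in $[\lambda_{m-1}+w,\lambda_{m'+1}-w]$, then $\rho(f)=\sum_{n=m}^{m'}\rho_n(f)$. The cases $m=m'$ and $-m=m'=N$ give the one-band and the $(2N+1)$-band forms of the theorems in [BKZ].

### Previous work

These expansions are Theorems 1 and 2 of Becker, Kim and Zhu [BKZ], apart from the constant $\kappa_n$ discussed below. Their remainders are, for small $\varepsilon>0$,
$$
O\big(wB^{-1/2+\varepsilon}\|f\|_{C^K}\big),\ \ K\ge \tfrac6\varepsilon-2,
\qquad\text{and}\qquad
O\big(wB^{\varepsilon}\|f\|_{C^K}\big),\ \ K\ge\tfrac3\varepsilon-1 .
$$
Our bounds imply these. If $w>0$, our constants are at most $wB^\varepsilon$ for large $B$, and if $w=0$ there is no remainder.

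The proof in [BKZ] is the only one I know of. It follows the scheme of Helffer–Sjöstrand [HS] and Wang [W]; see also [DD] for Schrödinger operators. It uses a symplectic reduction, a Grushin problem, operator-valued Weyl calculus, Beals's lemma, almost analytic extensions, and a parametrix expansion near the real axis. Two appendices supply the symbol computations and trace estimates. Becker and Zhu [BZ] study the zero-energy flat bands of the chiral model at rational flux by Floquet theory.

### What is new

The main contribution is the proof, which needs none of this machinery.

* The chiral expansion comes from one commutator identity and an induction over Landau levels. The coefficient $\mathfrak U$ appears as $\frac1{16}\operatorname{tr}F^2$, where $F$ is the curvature of the tunnelling potential viewed as a gauge field.
* The anti-chiral expansion comes from one step of second-order perturbation theory and a trace form of Taylor's formula.

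The proof also gives the better remainders and weaker regularity assumptions stated above, and it uses no symmetry of $U,V$ other than periodicity. We do not treat the separate statements of [BKZ] on differentiation in $B$ and on higher-order terms.

The ingredients have classical sources. Approximate ladder operators for perturbed magnetic fields appear in Iwatsuka [I] and Rozenblum–Tashchiyan [RT]. Lemma 1 and the first part of Lemma 2 are standard perturbation theory [K]. Lemma 4 is a variant of the Laptev–Safarov estimate [LS], proved by the argument used for Klein's inequality. All of these lemmas are proved below.

### The constant $\kappa_n$

In place of $\kappa_n$, Theorem 2 of [BKZ] prints $-1$ in the one-band formula and $+1$ in the several-band formula. Neither can hold in general.

When $\alpha_1=0$, the matrix $\operatorname{diag}(1,-1,-1,1)$ anticommutes with $\mathscr H$, so $\rho_0(f)=0$ for odd $f$. Take an odd $f\in C_c^\infty(\mathbb R)$ with $f(t)=t$ near $[-w,w]$. Then $t_{0,0}(f)=0$ and $t_{0,1}(f)=2\alpha_0^2\operatorname{Ave}|V|^2$. This forces $\kappa_0=0$ unless $\alpha_0V\equiv0$. For $n\ne0$, Theorem B applied to $f(\cdot-\lambda_n)$ shows that our $\kappa_n$ is the only possible value unless $s_n\equiv0$.

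The discrepancy appears to be a transcription slip. Our values agree with the coefficient $Q^{(0)}_{\mathrm{ac},n,1}$ computed in Appendix A of [BKZ].

## 2. Preliminaries

Put $\delta=B^{-1/2}$. For operators, $O(\cdot)$ refers to the operator norm. Projections are orthogonal, and $P^\perp=1-P$.

### Normal form

Replace $\mathscr H$ by $\operatorname{diag}(R,R^*)\,\mathscr H\operatorname{diag}(R^*,R)$ and exchange the second and third components. This does not change $\rho$, and gives
$$
H=D+W,\qquad D=\begin{pmatrix}0&a\\a^*&0\end{pmatrix},\qquad W=\begin{pmatrix}C+S&M\\M^*&C-S\end{pmatrix}.
$$
Here $\|W\|=w$, the blocks act on $L^2(\mathbb R^2;\mathbb C^2)$, and
$$
M=\alpha_1\begin{pmatrix}0&\overline{U_-}\\\overline U&0\end{pmatrix},\quad
C=\alpha_0\cos\tfrac\theta2\begin{pmatrix}0&V\\\overline V&0\end{pmatrix},\quad
S=\alpha_0\sin\tfrac\theta2\begin{pmatrix}0&iV\\-i\overline V&0\end{pmatrix}.
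$$
The operators $a$ and $a^*$ have the same domain, the first magnetic Sobolev space. It has $C_c^\infty$ as a core and is preserved by smooth periodic multipliers.

Let $\sigma=\operatorname{diag}(1,-1)$ in this block decomposition, so that $\sigma D=-D\sigma$. A $2\times2$ matrix function $G$ acts on $\mathbb C^4$-valued functions as $\operatorname{diag}(G,G)$, and thus commutes with $\sigma$. We call $G$ a *coefficient* if it is smooth, periodic and independent of $B$.

### The trace per unit area

Call an operator *periodic* if it commutes with the magnetic translations $u\mapsto e^{-iB\gamma_1x_2}u(x-\gamma)$, $\gamma\in\Gamma$. All operators whose traces we take are bounded and periodic. For such $X\ge0$ let
$$
\tau(X)=|E|^{-1}\operatorname{Tr}(1_EX1_E).
$$
For any bounded periodic $X$,
$$
|E|\,\tau(X^*X)=\sum_\gamma\|1_{E+\gamma}X1_E\|_{\rm HS}^2=\sum_\gamma\|1_EX1_{E-\gamma}\|_{\rm HS}^2=|E|\,\tau(XX^*).
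$$
So $\tau$ is a trace on the von Neumann algebra of bounded periodic operators.

We use only the basic properties of a trace [T, §V.2]. The positive operators of finite trace span a two-sided ideal, and $\tau$ extends linearly to it. We have $\tau(XY)=\tau(YX)$ if one factor lies in this ideal. For a projection $P$ of finite trace,
$$
|\tau(XP)|\le\|X\|\,\tau(P).\tag{1}
$$

If $X\geq0$ and $\tau(X)<\infty$, then $\Omega\mapsto\operatorname{Tr}(1_\Omega X1_\Omega)$ is a periodic measure with mean density $\tau(X)$. By linearity, $\rho(f)=\tau(f(H))$ whenever $f(H)$ lies in the ideal.

### Two lemmas on projections

**Lemma 1.** *Let $H_1,H_2$ be self-adjoint with the same domain, and let $G$ be a bounded operator preserving that domain. Suppose the points $c\pm r$ are at distance at least $r/2$ from both spectra. Then the projections $\Pi_j=1_{(c-r,c+r)}(H_j)$ satisfy*
$$
\|\Pi_1G-G\Pi_2\|\le\frac4r\,\|H_1G-GH_2\| .
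$$

*Proof.* Integrate
$$
(z-H_1)^{-1}G-G(z-H_2)^{-1}=(z-H_1)^{-1}(H_1G-GH_2)(z-H_2)^{-1}
$$
over the circle $|z-c|=r$, on which both resolvents have norm at most $2/r$. ∎

**Lemma 2.** *Let $P,Q$ be periodic projections with $\tau(P)=O(B)$ and $Q-P=O(\delta)$. Then $\tau(Q)=\tau(P)$. If $G=O(1)$ is periodic and $[G,P]=O(\delta)$, or equivalently $[G,Q]=O(\delta)$, then*
$$
\tau(GQ)=\tau(GP)+O(1).
$$

*Proof.* The operator $Z=1+(Q-P)(2P-1)$ is invertible for large $B$, and $ZP=QP=QZ$. So $Q=ZPZ^{-1}$ and $\tau(Q)=\tau(P)$.

Since $Q-P=P^\perp Q-PQ^\perp$, cyclicity gives
$$
\tau\big(G(Q-P)\big)=\tau\big((QGP^\perp)(P^\perp Q)\big)-\tau\big((PQ^\perp)(Q^\perp GP)\big).
$$
Each of the four bracketed factors is $O(\delta)$. By (1), both traces are $O(\delta^2B)=O(1)$. ∎

### Landau levels

Fourier transformation in $x_2$ turns $a^*a$ into the oscillator $-\partial_{x_1}^2+(\xi+Bx_1)^2-B$. Its eigenvalues are $2kB$, $k\ge0$, with normalized eigenfunctions $\phi_k(x_1+\xi/B)$. Hence the kernel of the projection $p_k=1_{\{2kB\}}(a^*a)$ has diagonal value
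$$
\frac1{2\pi}\int|\phi_k(x_1+\xi/B)|^2\,d\xi=\frac B{2\pi}.
$$

Let $P_n=1_{\{\lambda_n\}}(D)$. From $D^2=\operatorname{diag}(a^*a+2B,\,a^*a)$ and $\sigma D=-D\sigma$ we get
$$
P_0=\operatorname{diag}(0,p_0),\qquad P_k+P_{-k}=\operatorname{diag}(p_{k-1},p_k)\ \ (k\ge1),\qquad P_{-n}=\sigma P_n\sigma .\tag{2}
$$
So for every bounded periodic $2\times2$ matrix function $G$,
$$
\tau(Gp_k)=\tau(GP_n)=\frac B{2\pi}\operatorname{Ave}\operatorname{tr}G .\tag{3}
$$

Let $Q_n=1_{I_n}(H)$. We use Lemma 1 with $c=\lambda_n$ and with $r\asymp\sqrt B$ equal to half the distance to the nearest other Landau level. Since $H-D=O(1)$, and $[D,G]=O(1)$ for every coefficient $G$, it gives
$$
Q_n-P_n=O(\delta),\qquad [G,P_n],\ [G,Q_n],\ [G,p_k]=O(\delta).\tag{4}
$$
The last two commutator bounds follow from the first two bounds and (2). By Lemma 2 and (3),
$$
\tau(Q_n)=B/\pi,\qquad\text{and hence}\qquad\rho_n(f)=\tau\big(f(H)Q_n\big).\tag{5}
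$$

## 3. Proof of Theorem A

Here $C=S=0$. With $A=a+M$ we have
$$
H=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad H^2=\operatorname{diag}(L',L),\qquad L'=AA^*,\quad L=A^*A .
$$
Computing $[A,A^*]$ gives the ladder identity
$$
L'=L+2B+F,\qquad F=2i\bar\partial M-2i\partial M^*+[M,M^*].\tag{6}
$$
It holds for the quadratic forms on $C_c^\infty$, and hence for the self-adjoint operators. The coefficient $F$ is Hermitian, with
$$
F_{11}=-F_{22}=\alpha_1^2\big(|U_-|^2-|U|^2\big),\qquad F_{12}=2i\alpha_1\big(\bar\partial\,\overline{U_-}-\partial U\big).
$$
Therefore
$$
\operatorname{tr}F=0,\qquad\operatorname{tr}F^2=16\,\mathfrak U .
$$

For fixed $k\ge0$, let $q_k$ and $q_k'$ be the spectral projections of $L$ and $L'$ for the interval $(2kB-B,\,2kB+B)$. Since $\operatorname{Spec}H\subset\bigcup_nI_n$, the endpoints of this interval are at distance at least $B/2$ from $\operatorname{Spec}H^2$, and
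$$
\operatorname{diag}(q_0',q_0)=Q_0,\qquad\operatorname{diag}(q_k',q_k)=Q_k+Q_{-k}\quad(k\ge1).
$$
By (2) and (4), $q_k=p_k+O(\delta)$. Lemma 2 and (3) then give
$$
\tau(q_k)=\frac B\pi,\qquad\tau(Fq_k)=O(1),\qquad\tau(F^2q_k)=\frac{8B}\pi\operatorname{Ave}\mathfrak U+O(1).\tag{7}
$$

**The case $n=0$.** By (2) and (4), the projection $q_0'$ is $O(\delta)$, so it is zero. As $H$ is off-diagonal, $HQ_0=Q_0HQ_0=0$. Thus (5) gives $\rho_0(f)=\frac B\pi f(0)$.

**The ladder.** Put
$$
X_k=(L-2kB)q_k,\qquad X_k'=(L'-2kB)q_k' .
$$
Let $k\ge1$. Since $\sigma H=-H\sigma$, we have $Q_{-k}=\sigma Q_k\sigma$, so
$$
Q_k-Q_{-k}=\begin{pmatrix}0&u_k\\u_k^*&0\end{pmatrix}
$$
for some $u_k$. This operator has square $\operatorname{diag}(q_k',q_k)$ and commutes with $H^2$. By (4), it commutes with $F$ up to $O(\delta)$. Hence
$$
u_ku_k^*=q_k',\qquad u_k^*u_k=q_k,\qquad X_k=u_k^*X_k'u_k,\qquad[F,u_k]=O(\delta).\tag{8}
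$$
In particular $\tau(q_k')=\tau(q_k)$, and $\tau\big((X_k')^j\big)=\tau(X_k^j)$ for $j\ge1$.

**Lemma 3.** *For each fixed $k\geq0$,*
$$
X_k=kFq_k+O(\delta),\qquad\tau(X_k)=O(1).
$$

*Proof.* We have $X_0=0$ because $HQ_0=0$. Let $k\ge1$ and assume the claim for $k-1$. Write $q=q_{k-1}$, $q'=q_k'$ and $e=q'-q$.

By (6), $q$ and $q'$ are the spectral projections of $L$ and $L+F$ for the same interval, of radius $B$. Lemma 1 gives
$$
e=O(B^{-1}).
$$
Also by (6), $X_k'q=q'(X_{k-1}+F)q$. Since $X_k'=X_k'q+X_k'e$, we obtain the exact identity
$$
X_k'=X_{k-1}+qFq+e(X_{k-1}+F)q+X_k'e .\tag{9}
$$

By definition $\|X_k'\|\le B$, so every term on the right is $O(1)$. Thus $X_k'=O(1)$. It follows that the last two terms of (9) have norm $O(B^{-1})$. They contain a factor $q$ and $q'$ respectively, so by (1) they have trace $O(1)$.

The induction hypothesis, the bound $[F,q]=O(\delta)$, and (7) now give
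$$
X_k'=kFq'+O(\delta),\qquad\tau(X_k')=\tau(X_{k-1})+\tau(Fq)+O(1)=O(1).
$$
By (8), conjugation with $u_k$ turns these into the two claims for $X_k$. ∎

**The case $n\ne0$.** Put $k=|n|$, $\lambda=\lambda_n$ and $s(t)=t^2-\lambda^2$. For $j=1,2$, the symmetry $Q_{-n}=\sigma Q_n\sigma$ and (8) give
$$
\rho_n(s^j)=\tfrac12\tau\big((H^2-\lambda^2)^j(Q_k+Q_{-k})\big)=\tau(X_k^j).
$$
Lemma 3 implies $X_k^2=\big(k^2F^2+O(\delta)\big)q_k$. Using Lemma 3, (1) and (7), we get
$$
\rho_n(s)=O(1),\qquad\rho_n(s^2)=\frac{8k^2B}{\pi}\operatorname{Ave}\mathfrak U+O(\sqrt B).\tag{10}
$$

Since $X_k$ and $X_k'$ are $O(1)$, we have $s(t)=O(1)$ for $t\in I_n\cap\operatorname{Spec}H$. For such $t$ it follows that $t-\lambda=s/(t+\lambda)=O(\delta)$, and so
$$
t-\lambda=\frac{s-(t-\lambda)^2}{2\lambda}=\frac s{2\lambda}+O(\delta^3).
$$
By Taylor's formula,
$$
f(t)=f(\lambda)+\frac{f'(\lambda)}{2\lambda}\,s+\frac{f''(\lambda)}{8\lambda^2}\,s^2+O\big(\delta^3\|f\|_{C^3}\big).
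$$
Integrate against the positive measure $\rho_n$, which has mass $B/\pi$. Using (10) and $8\lambda^2=16kB$, we find
$$
\rho_n(f)=\frac B\pi f(\lambda)+\frac k{2\pi}\operatorname{Ave}(\mathfrak U)\,f''(\lambda)+O\big(\delta\|f\|_{C^3}\big).
$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

We will replace $H-\lambda_n$ on the $n$-th band by a matrix function, to which (3) applies. The following lemma justifies the replacement.

**Lemma 4.** *Let $P$ be a periodic projection with $\tau(P)=O(B)$. Let $X,Y$ be bounded self-adjoint periodic operators with*
$$
[X,P]=O(\delta),\qquad[Y,P]=O(\delta),\qquad P(X-Y)P=O(\delta^2).
$$
*Then, for $g\in C_c^2(\mathbb R)$,*
$$
\tau\big(Pg(X)\big)=\tau\big(Pg(Y)\big)+O\big(\|g\|_{C^2}\big).
$$

*Proof.* For any bounded self-adjoint periodic $Z$ commuting with $P$, we claim that
$$
\Big|\tau\Big(P\big[g(X)-g(Z)-(X-Z)g'(Z)\big]\Big)\Big|\le\tfrac12\|g''\|_\infty\,\tau\big(P(X-Z)^2\big).\tag{11}
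$$
Suppose first that $X=\sum\xi_ie_i$ and $Z=\sum\zeta_je_j'$ have finite spectral decompositions. The weights $m_{ij}=\tau(e_ie_j'P)$ are nonnegative, because $e_j'P$ is a projection. By cyclicity, (11) reads
$$
\Big|\sum m_{ij}\big[g(\xi_i)-g(\zeta_j)-(\xi_i-\zeta_j)g'(\zeta_j)\big]\Big|\le\tfrac12\|g''\|_\infty\sum m_{ij}(\xi_i-\zeta_j)^2,
$$
which follows from Taylor's formula. In general, approximate $X$ and $Z$ in norm by step functions of themselves and pass to the limit using (1).

Now take $Z=PYP$. Then $P(X-Z)P=O(\delta^2)$ and $(X-Z)P=O(\delta)$. Since $g'(Z)$ commutes with $P$, (1) gives
$$
\tau\big(P(X-Z)g'(Z)\big)=O(\|g'\|_\infty),\qquad\tau\big(P(X-Z)^2\big)=O(1).
$$
By (11), $\tau(Pg(X))=\tau(Pg(Z))+O(\|g\|_{C^2})$. The same argument applies with $Y$ in place of $X$, and subtracting proves the lemma. ∎

Now $M=0$ and $W=C+\sigma S$. Write $P=P_n$, $Q=Q_n$ and $\lambda=\lambda_n$, and put
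$$
X=(H-\lambda)Q,\qquad g(t)=f(\lambda+t).
$$
The operator $X$ has norm at most $w$ and commutes with $Q$, so $[X,P]=O(\delta)$. By (5) and Lemma 2,
$$
\rho_n(f)=\tau\big(Qg(X)\big)=\tau\big(Pg(X)\big)+O(\|f\|_\infty).\tag{12}
$$

**Lemma 5.** *We have $PXP=PYP+O(\delta^2)$, where*
$$
Y=C-S\quad(n=0),\qquad Y=C+\frac{S^2}{2\lambda}\quad(n\ne0).
$$

*Proof.* Since $DP=\lambda P$, we have $XP=QWP$. Also $PQP=P-P(Q-P)^2=P+O(\delta^2)$. Hence
$$
PXP=PWP+(PQP^\perp)(P^\perp WP)+O(\delta^2),\qquad\text{with }PQP^\perp=O(\delta).\tag{13}
$$

If $n=0$, then $\sigma P=-P$, so $WP=(C-S)P$. By (4), $P^\perp WP=O(\delta)$, and (13) gives the claim.

Let $n\neq0$ and write $P_-=P_{-n}$. Then $\sigma P=P_-\sigma$ and $PP_-=0$. We evaluate the two terms of (13).

*First term.* Since $DP=\lambda P$ and $D\sigma=-\sigma D$,
$$
2\lambda\,P\sigma SP=P(D\sigma S+\sigma SD)P=P\begin{pmatrix}0&2i\partial S\\-2i\bar\partial S&0\end{pmatrix}P .
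$$
By (2), $P\le\operatorname{diag}(p_{k-1},p_k)$ with $k=|n|$. By (4), $p_{k-1}Gp_k$ and $p_kGp_{k-1}$ are $O(\delta)$ for every coefficient $G$. So the right side is $O(\delta)$. Dividing by $2\lambda$ gives
$$
PWP=PCP+O(\delta^2).
$$

*Second term.* By (4), $C$ and $S$ commute with $P$ and $P_-$ up to $O(\delta)$. Therefore
$$
P^\perp WP=P_-\sigma SP+O(\delta),\qquad PWP_-=P\sigma S+O(\delta).
$$
Since $DP_-=-\lambda P_-$, we have $XP_-=QWP_--2\lambda QP_-$. On the other hand, $XP_-=X(Q-P)P_-=O(\delta)$. Multiplying on the left by $P$ gives
$$
2\lambda\,PQP_-=PWP_-+O(\delta)=P\sigma S+O(\delta).
$$
Consequently
$$
(PQP^\perp)(P^\perp WP)=PQP_-\,\sigma SP+O(\delta^2)=\frac{PS^2P}{2\lambda}+O(\delta^2).
$$
Adding the two terms proves the lemma. ∎

By (4), $[Y,P]=O(\delta)$. Combining (12), Lemmas 4 and 5, and (3), we obtain
$$
\rho_n(f)=\frac B{2\pi}\operatorname{Ave}\operatorname{tr}f(\lambda+Y)+O\big(\|f\|_{C^2}\big).
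$$

For $n=0$, the matrix $Y(x)$ has eigenvalues $\pm\alpha_0|V|=\pm c_0$. This is the assertion of the theorem with $\kappa_0=0$.

For $n\ne0$, the matrix $S^2=s_n^2$ is scalar, so $Y(x)$ has eigenvalues $\pm c_n+s_n^2/(2\lambda)$. Taylor's formula gives
$$
\operatorname{Ave}\operatorname{tr}f(\lambda+Y)=t_{n,0}(f)+\frac{t_{n,1}(f)}{2\lambda}+O\big(B^{-1}\|f\|_{C^2}\big).
$$
Since $B/(2\lambda)=\kappa_n\sqrt B$, Theorem B follows. ∎
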